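\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Char}{char}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\pf}{\mathfrak{p}}

\begin{document}

\title{Valuations and Three-Colourings of Distance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic different from $2$, and let $q$ be an anisotropic quadratic form over $K$, of dimension at least $2$, which represents $1$.
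We determine when the unit distance graph of $q$ can be coloured with three colours.
This happens precisely when $K$ has a valuation for which all inner products of unit vectors are integral, and either the unit vectors reduce to a single vector up to sign, or the residue field is $\F_3$ or $\F_9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hadwiger--Nelson problem asks how many colours are needed to colour the Euclidean plane so that points at distance one receive different colours.
The same question can be asked over any field, in any dimension and for any quadratic form.
Its study over $\Q$ and over number fields goes back to Woodall \cite{Woodall} and Benda--Perles \cite{BP}; see \cite{Soifer} for the history and for many open questions.

The standard source of economical colourings over such fields is \emph{reduction modulo a valuation}.
This method was developed systematically by Moorhouse \cite{Moorhouse} and Madore \cite{Madore}.
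Lower bounds have mostly come from finite configurations, found separately for each field.
One is therefore led to the converse problem: if few colours suffice, must the field carry a valuation which explains this?

We solve this problem for three colours, over all fields of characteristic different from $2$ and in all dimensions.
We do not address the corresponding question for four or more colours.

\medskip
\noindent{\bf Summary of the Main Theorem. }{\it The unit distance graph of an anisotropic quadratic form is $3$-colourable if and only if it can be $3$-coloured by reduction modulo a valuation.
The reduced unit sphere can be taken to consist of at most two points, or to be the unit circle of $\F_9|\F_3$ or of $\F_{81}|\F_9$.}

\subsection{Overview}

Write $\chi(K^d)$ for the chromatic number of the unit distance graph of $x_1^2+\cdots+x_d^2$ over $K$.
One has $\chi(\Q^2)=2$ by \cite{Woodall}, while $\chi(\Q^3)=2$ and $\chi(\Q^4)=4$ by \cite{BP}.
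Johnson \cite{Johnson} and Fischer \cite{Fischer} constructed colourings of planes over real quadratic fields under congruence conditions on the discriminant, and Moorhouse \cite{Moorhouse} obtained further upper bounds from finite planes.
Madore \cite{Madore} treats several fields by valuations, including $\Q(\sqrt3)$ and $\Q(\sqrt7)$, whose planes have chromatic number $3$.

To pass from a colouring to a valuation, we start with winding numbers.
A $3$-colouring maps the graph to a triangle, and every closed walk winds around that triangle some number of times.
Topological arguments of this kind for abelian Cayley graphs appear in the work of Krebs--Sankar \cite{KrebsSankar}, which extends a theorem of Payan \cite{Payan}.
After averaging, one obtains an additive character whose values on unit vectors lie in $[1/3,2/3]$ (Proposition \ref{prop:winding}).
The author recalls informally circulated notes containing this character criterion, along with a three-colour criterion for $x^2+y^2$ over number fields, but cannot supply a reference.
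No priority is claimed for either statement.

The main task is to extract a valuation from such a character, in a field about which nothing is known.
For this we use an identity which holds on every unit circle.
If $u$ has norm $1$ in a quadratic extension of $K$, then so does $u'=(2+u)/(1+2u)$, and
\[ u'+uu'+uu'=1+1+u \]
is a hexagon with unit sides.
We show that the winding numbers of its rotations by powers of $u$ are periodic, with period dividing $60$.
A $2$-adic argument, similar in spirit to the dilation lemma of Kari--Szabados \cite{KariSzabados}, transfers this periodicity to all closed walks.
A fixed point theorem then produces a proper ideal in the ring generated by the inner products of unit vectors, and the required valuation lies over this ideal.

\subsection{Notation}

Throughout, $K$ is a field with $\Char K\neq2$, and $(V,q)$ is an anisotropic quadratic space over $K$ with $\dim V\geq2$.
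We put
\[ b(x,y):=q(x+y)-q(x)-q(y), \qquad S:=\{x\in V \ :\ q(x)=1\}, \]
and we assume that $S$ is non-empty.
Note that $b(x,x)=2$ for $x\in S$.
The {\bf unit distance graph} has vertex set $V$, with $x,y$ adjacent when $x-y\in S$.
Its chromatic number is denoted by $\chi(V,q)$.

Valuations may have arbitrary rank, and the trivial valuation is allowed.
The valuation ring, maximal ideal and residue field of $v$ are written $\Oc_v$, $\mf_v$ and $k(v)$.
A valuation $v$ of $K$ will be called
\begin{enumerate}
\item {\bf integral} if $b(x,y)\in\Oc_v$ for all $x,y\in S$;
\item {\bf flat} if it is integral and $b(x,y)\equiv\pm2 \pmod{\mf_v}$ for all $x,y\in S$.
\end{enumerate}

\subsection{The Main Result}

\begin{thm}
\label{thm:main}
Let $K$ be a field with $\Char K\neq2$.
Let $(V,q)$ be an anisotropic quadratic space over $K$, of dimension at least $2$, which represents $1$.
\begin{enumerate}
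\item One has $\chi(V,q)=2$ if and only if $K$ has a flat valuation of residue characteristic $2$.
\item One has $\chi(V,q)\leq3$ if and only if $K$ has a flat valuation, or an integral valuation whose residue field is $\F_3$ or $\F_9$.
\end{enumerate}
\end{thm}

\subsection{Plan of the Paper and Corollaries}

Part \ref{part:theory} develops the passage between colourings and valuations.
It uses one technical statement, the Periodicity Theorem (Theorem \ref{thm:periodic}), whose proof occupies Part \ref{part:periodic}.
In Part \ref{part:proofs} we deduce Theorem \ref{thm:main} and the following two corollaries.

\begin{cor}
\label{cor:plane}
Let $K$ be any field in which $-1$ is not a square.
Then $\chi(K^2)\leq3$ if and only if $\chi(K^2)=2$ or $K$ has a valuation with residue field $\F_3$.
In particular, for a squarefree integer $D>1$ and $K=\Q(\sqrt D)$, one has
\begin{itemize}
\item $\chi(K^2)=2$ if $D\equiv1,2 \pmod 4$;
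\item $\chi(K^2)=3$ if $D\equiv3,7 \pmod{12}$;
\item $\chi(K^2)\geq4$ if $D\equiv11\pmod{12}$.
\end{itemize}
\end{cor}

\begin{cor}
\label{cor:space}
Let $K$ be a formally real field, let $d\geq3$ and let $r\in K^\times$.
The graph on $K^d$ in which $x,y$ are adjacent when $\sum_i(x_i-y_i)^2=r$ does not have chromatic number $3$.
\end{cor}

Besides basic facts about finite fields and quadratic extensions, we use two classical theorems.
\emph{Chevalley's theorem} \cite[Theorem 3.1.1]{EP} states that, for a subring $R$ of $K$ and a prime ideal $\pf$ of $R$, there is a valuation $v$ of $K$ with $R\subset\Oc_v$ and $\mf_v\cap R=\pf$.
The \emph{Markov--Kakutani theorem} states that a commuting family of continuous affine self-maps of a non-empty compact convex subset of a Hausdorff locally convex space has a common fixed point.
In particular, every abelian group has a translation-invariant mean.

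\part{Colourings and Valuations}
\label{part:theory}

\section{Integral Valuations}

\subsection{Planes and the ring of inner products}

The isometry group of $V$ is transitive on $S$, since distinct $x,y\in S$ are exchanged by the reflection along $x-y$.

By a {\bf plane} we mean a pair $(E,\iota)$, where $E|K$ is a quadratic field extension with conjugation $x\mapsto\bar x$, and $\iota:E\to V$ is a $K$-linear map with $q(\iota x)=x\bar x$.
Its {\bf circle} is the group
\[ T=T_E:=\{u\in E\ :\ u\bar u=1\}. \]
We will use the following facts.
\begin{enumerate}
\item[(P1)] For $x,y\in S$ there are a plane $(E,\iota)$ and $u\in T_E$ with $\iota(1)=x$ and $\iota(u)=y$. In this case $b(x,y)=u+\bar u$.
\item[(P2)] If $(E,\iota)$ is a plane and $z\in S$, then there is a plane $(E,\iota')$ with $\iota'(1)=z$.
\item[(P3)] Composing $\iota$ with the conjugation of $E$ gives another plane.
\end{enumerate}
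For (P1), choose a two-dimensional subspace containing $x,y$, and a vector $e\neq0$ in it orthogonal to $x$.
Then $-q(e)$ is not a square, by anisotropy, and we take $E=K(\sqrt{-q(e)})$.
Fact (P2) follows from transitivity, and (P3) is clear.

Put $C:=\{b(x,y):x,y\in S\}$.
Let $R$ be the subring of $K$ generated by $C$, and let $L$ be the subgroup of $V$ generated by $S$.
The connected components of the unit distance graph are the cosets of $L$.

For $z\in S$, the map $r_z(y):=b(z,y)z-y$ is an isometry.
Given $c\in C$, transitivity provides $y\in S$ with $b(z,y)=c$, and then
\begin{equation}
\label{eq:module}
cz=y+r_z(y).
\end{equation}
Hence $L$ is an $R$-module.
Finally, let $z\in S$ and $0\neq y\in V$, and let $z'=z-b(z,y)y/q(y)$ be the reflection of $z$ along $y$.
Then
\begin{equation}
\label{eq:schwarz}
b(z,y)^2/q(y)=2-b(z,z')\in R.
\end{equation}

\subsection{From valuations to colourings}

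Let $v$ be integral with $\Char k(v)\neq2$, and let $M$ be the $\Oc_v$-span of $S$.
We denote by $V_v$ the quotient of $M/\mf_vM$ by the radical of the reduction of $b$.
This is a quadratic space over $k(v)$, spanned by the image of $S$.

\begin{lem}
\label{lem:residue}
The space $V_v$ is anisotropic.
If $v$ is flat then $\dim V_v=1$, and if $k(v)$ is finite then $\dim V_v\leq2$.
\end{lem}
\begin{proof}
Suppose that $y\in M$ has non-zero image in $V_v$.
Then $b(z,y)\in\Oc_v^\times$ for some $z\in S$, so $q(y)\in\Oc_v^\times$ by \eqref{eq:schwarz}.
If $v$ is flat and $x,z\in S$, then one of $q(x\pm z)=2\pm b(x,z)$ lies in $\mf_v$, so $x=\pm z$ in $V_v$.
The last assertion holds because ternary forms over finite fields are isotropic.
\end{proof}

\begin{lem}
\label{lem:sufficient}
If $v$ is flat, or if $v$ is integral with residue field $\F_3$ or $\F_9$, then $\chi(V,q)\leq3$.
If $v$ is flat and $\Char k(v)=2$, then $\chi(V,q)=2$.
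\end{lem}
\begin{proof}
It is enough to colour $L$.

\smallskip
\noindent{\bf Case:} $v$ is flat and $\Char k(v)=2$.

Here $b(L,L)\subset\mf_v$.
Thus $q$ reduces to an additive map $L\to\F_2$ which equals $1$ on $S$.
This is a proper $2$-colouring.

\smallskip
\noindent{\bf Case:} $\Char k(v)\neq2$ and $\dim V_v=1$.

The image of $S$ in $V_v$ is a pair $\{\pm z\}$ with $z\neq0$.
The Cayley graph of $V_v$ with respect to this pair has degree $2$, so it is $3$-colourable.
We pull back such a colouring to $L$.

\smallskip
\noindent{\bf Case:} $k(v)$ is $\F_3$ or $\F_9$, and $\dim V_v=2$.

Now $V_v$ is $\F_9$ or $\F_{81}$ with its norm form.
It suffices to find an $\F_3$-linear functional which vanishes at no element of norm $1$.
In $\F_9$ these elements are $\pm1,\pm i$, and we send the basis $1,i$ to $1,1$.
In $\F_{81}$ they are $\pm\zeta^j$, where $\zeta$ has order $5$.
We send each element of the basis $1,\zeta,\zeta^2,\zeta^3$ to $1$; then $\zeta^4$ is sent to $-4\neq0$.

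By Lemma \ref{lem:residue}, there are no other cases.
\end{proof}

\subsection{From ideals to valuations}

\begin{lem}
\label{lem:circle}
Let $v$ be integral, let $(E,\iota)$ be a plane, and let $w$ be an extension of $v$ to $E$.
Then $T_E\subset\Oc_w^\times$, and conjugation preserves $w$.
Moreover:
\begin{enumerate}
\item If conjugation acts trivially on $k(w)$, then every $u\in T_E$ has residue $\pm1$.
\item Otherwise, the image of $T_E$ in $k(w)^\times$ has cardinality $\#k(v)+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $u\in T_E$ is a root of $X^2-(u+\bar u)X+1\in\Oc_v[X]$, so it is a $w$-unit.
Applying this to $u=x/\bar x$ shows that $w(x)=w(\bar x)$ for all $x\in E^\times$.
In case (1) we have $u\equiv\bar u=u^{-1}$.
In case (2), $k(w)|k(v)$ is a quadratic Galois extension.
By Hilbert's Theorem 90, the residues of the elements $x/\bar x$ with $x\in\Oc_w^\times$ fill out its norm one group.
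This group is isomorphic to $k(w)^\times/k(v)^\times$, which is a projective line over $k(v)$.
\end{proof}

For a positive integer $N$, let $\af_N$ be the ideal of $R$ generated by the elements
\[ u^N+\bar u^N-2, \]
where $(E,\iota)$ ranges over all planes and $u$ ranges over $T_E$.

\begin{prop}
\label{prop:ideal}
The ring $R/\af_N$ is integral over $\Z$.
For every maximal ideal $\pf\supset\af_N$ of $R$, there is an integral valuation $v$ with $\mf_v\cap R=\pf$.
Either $v$ is flat, or $k(v)$ is finite and $\#k(v)+1$ divides $N$.
\end{prop}
\begin{proof}
The element $u^N+\bar u^N-2$ is a monic integer polynomial in $u+\bar u$, so the first assertion follows from (P1).
Chevalley's theorem provides $v$, which is integral since $C\subset\Oc_v$.

Suppose that $v$ is not flat.
By (P1), some plane falls under case (2) of Lemma \ref{lem:circle}.
For every $u$ in its circle, we have
\[ (u^N-1)^2=u^N(u^N+\bar u^N-2)\in\mf_w. \]
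The image of the circle is therefore a group of $N$-th roots of unity in $k(w)$, and its order divides $N$.
\end{proof}

\section{Winding Functions and the Periodicity Theorem}

\begin{defn}
A {\bf relation} of length $n$ is a sequence $z_1,\ldots,z_n\in S$ with $\sum_j z_j=0$.
A {\bf winding function} is a map $f:S\to[-1,1]$ such that
\[ f(z_1)+\cdots+f(z_n)\in3n+6\Z \]
for every relation.
Taking $V=E$ with its norm form defines winding functions on a circle $T_E$.
\end{defn}

Relations of length $2$ and $4$ show that a winding function satisfies $f(-z)=-f(z)$, and that
\begin{equation}
\label{eq:four}
f(x)+f(y)=f(x')+f(y') \quad\text{whenever}\quad x+y=x'+y'.
\end{equation}
By definition, the map $z\mapsto(3+f(z))/6$ extends to a homomorphism
\[ \xi_f:L\to\R/\Z. \]
It takes $S$ into $[1/3,2/3]$, and in particular $\xi_f\neq0$.

\begin{prop}
\label{prop:winding}
If $\chi(V,q)\leq3$, then a winding function exists.
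\end{prop}
\begin{proof}
Let $\kappa:L\to\Z/3$ be a proper colouring.
For $x\in L$ and $z\in S$, let $\epsilon(x,z)\in\{\pm1\}$ be congruent to $\kappa(x+z)-\kappa(x)$ modulo $3$.
For $z,z'\in S$ we have
\begin{equation}
\label{eq:square}
\epsilon(x,z)+\epsilon(x+z,z')=\epsilon(x,z')+\epsilon(x+z',z),
\end{equation}
because the difference of the two sides is even, divisible by $3$, and at most $4$ in absolute value.

Given a relation $z_1,\ldots,z_n$, put
\[ W(x):=\sum_{j=1}^n\epsilon(x+z_1+\cdots+z_{j-1},z_j). \]
This integer is divisible by $3$ and congruent to $n$ modulo $2$.
Summing \eqref{eq:square} along the relation gives $W(x+z')=W(x)$ for all $z'\in S$, so $W$ is constant on $L$.
Fix a translation-invariant mean on $L$, and let $f(z)$ be the mean of $x\mapsto\epsilon(x,z)$.
Then $\sum_jf(z_j)=W(0)\in3n+6\Z$.
\end{proof}

Let $T=T_E$ be a circle.
For $u\in T$, define
\[ m(u):=\frac{2+u}{1+2u}\in T. \]
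The denominator vanishes only when $\Char K=3$ and $u=1$, and in that case we set $m(1):=-1$.
The identity $m(u)(1+2u)=2+u$ then always holds.

The group ring $\Z[T]$ acts on functions on $T$ by $([u]f)(x)=f(xu)$.
Put
\[ P_u:=[m(u)]+2[m(u)u]-2[1]-[u]. \]
If $f$ is a winding function on $T$, then $(P_uf)(x)$ is the sum of $f$ over a relation of length $6$.
Hence
\begin{equation}
\label{eq:hexagon}
(P_uf)(x)\in\{0,\pm6\}.
\end{equation}

\begin{thm}[The Periodicity Theorem]
\label{thm:periodic}
Let $f$ be a winding function on a circle $T$.
Then $([u^{60}]-[1])P_uf=0$ for all $u\in T$.
\end{thm}
\begin{proof}
The argument is combinatorial and independent of the intervening sections.
It is given in \S\ref{sec:periodic}.
\end{proof}

\section{Averaging Winding Functions}

\subsection{Bounded integer-valued functions}

\begin{lem}
\label{lem:two-adic}
Let $T$ be a circle and let $u\in T$.
Let $h:T\to\Z$ be bounded, with $h(-x)=-h(x)$ and $P_uh=P_{-u}h=0$.
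Then $h(xu^2)=h(x)$ for all $x\in T$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the quotient of $\Z[T]$ by the annihilator of $h$.
The map $A\mapsto Ah$ embeds $\Lambda$ in the group of integer-valued functions on $T$.
Thus $\Lambda$ is torsion-free and $\bigcap_k2^k\Lambda=0$.

Let $X,Y\in\Lambda$ be the images of $[u],[m(u)]$, and put $Z:=YX^{-1}$.
The equation $P_uh=0$ says that
\begin{equation}
\label{eq:XY}
Y(1+2X)=2+X.
\end{equation}
Therefore $Z\in1+2\Lambda$, and $Z^{2^k}\in1+2^{k+1}\Lambda$ for all $k\geq0$.
Since $Z^{2^k}$ acts by a translation, the function $(Z^{2^k}-1)h$ is bounded by $2\sup|h|$.
Its values are divisible by $2^{k+1}$, so $Z^{2^k}=1$ for large $k$.

Suppose that $Z^{2^k}=1$ with $k\geq2$, and write $B:=Z^{2^{k-1}}=1+4A$.
Then $0=B^2-1=2(1+2A)(B-1)$.
It follows that $B-1=-2A(B-1)$ is divisible by every power of $2$, so $B=1$.
By descending induction, $Z^2=1$.

Squaring \eqref{eq:XY} and using $Y^2=X^2$, we find that
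\[ 0=X^2(1+2X)^2-(2+X)^2=4(X^2-1)(X^2+X+1). \]
The image of $[-u]$ in $\Lambda$ is $-X$, so the same argument gives $4(X^2-1)(X^2-X+1)=0$.
Subtracting yields $8X(X^2-1)=0$, and hence $X^2=1$.
\end{proof}

\subsection{The fixed point argument}

Let $N$ be a positive even integer.
A winding function $f$ on $S$ will be called {\bf $N$-stable} if
\[ ([u^N]-[1])P_u(f\circ\iota)=0 \]
for all planes $(E,\iota)$ and all $u\in T_E$.
Theorem \ref{thm:periodic} says that every winding function is $60$-stable.

\begin{prop}
\label{prop:average}
If an $N$-stable winding function exists, then there is a winding function $f$ such that $\xi_f$ vanishes on $\af_NL$.
In particular, $\af_N\neq R$.
\end{prop}
\begin{proof}
Let $f_0$ be $N$-stable.
Let $\Wc$ be the set of all maps $S\to[-1,1]$ which have the same sum as $f_0$ over every relation.
It is non-empty, convex, and compact for pointwise convergence.
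All its members are $N$-stable winding functions, since stability asserts the vanishing of the sums over certain relations.

For $c\in C$ and a function $f$ satisfying \eqref{eq:four}, define
\[ (A_cf)(z):=f(y)+f(r_zy), \qquad\text{where } y\in S \text{ and } b(z,y)=c. \]
By \eqref{eq:module} and \eqref{eq:four}, this does not depend on $y$.
Let $C_N\subset C$ be the set of all elements $u^N+\bar u^N$, for $u$ in the circle of a plane.

\smallskip
\noindent{\bf Step 1:} For $c\in C_N$, the operator $\frac12A_c$ maps $\Wc$ to itself.

Write $c=u^N+\bar u^N$ with $u\in T_E$.
Let $f\in\Wc$, and let $z_1,\ldots,z_n$ be a relation.
By (P2), there are planes $(E,\iota_j)$ with $\iota_j(1)=z_j$.
For $x\in T_E$, put
\[ g(x):=\frac16\sum_{j=1}^n\bigl(f(\iota_jx)+f(\iota_j\bar x)\bigr)=\frac16\sum_{j=1}^n(A_{x+\bar x}f)(z_j). \]
The $2n$ unit vectors $\iota_jx,\iota_j\bar x$ have sum $(x+\bar x)\sum_jz_j=0$.
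Thus $g$ is integer-valued.
It is also odd and bounded.

By stability and (P3), and because $N$ is even, the function $h:=([u^N]-[1])g$ is killed by $P_u$ and $P_{-u}$.
Lemma \ref{lem:two-adic} shows that $h$ is invariant under $u^N$.
The sequence $k\mapsto g(u^{Nk})$ is therefore a bounded arithmetic progression, so it is constant.
The equality $g(u^N)=g(1)$ says that
\[ \sum_j\tfrac12(A_cf)(z_j)=\sum_jf(z_j). \]
As $\frac12A_cf$ takes values in $[-1,1]$, it belongs to $\Wc$.

\smallskip
\noindent{\bf Step 2:} These operators commute on $\Wc$.

Let $c,c'\in C_N$ and $z\in S$.
Choose $y,p\in S$ with $b(z,y)=c$ and $b(y,p)=c'$.
Put $p':=r_y(p)=c'y-p$ and $e:=b(z,p)$, so that $b(z,p')=cc'-e$.
Then
\begin{align*}
(A_cA_{c'}f)(z)&=(A_{c'}f)(y)+(A_{c'}f)(r_zy)\\
&=f(p)+f(p')+f(r_zp)+f(r_zp')\\
&=(A_ef)(z)+(A_{cc'-e}f)(z).
\end{align*}
An isometry taking $p$ to $z$ sends $(p,y,z)$ to a triple $(z,y_1,p_1)$ with $b(z,y_1)=c'$, $b(y_1,p_1)=c$ and $b(z,p_1)=e$.
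Computing $(A_{c'}A_cf)(z)$ with this triple gives the same value.

\smallskip
\noindent{\bf Step 3:} Conclusion.

The operators are continuous and affine.
By Markov--Kakutani, some $f\in\Wc$ satisfies $A_cf=2f$ for all $c\in C_N$.
Using \eqref{eq:module}, we obtain
\[ \xi_f((c-2)z)=\frac{(A_cf)(z)-2f(z)}6=0 \qquad (c\in C_N,\ z\in S). \]
Since $L$ is an $R$-module which is additively generated by $S$, the elements $(c-2)z$ generate the group $\af_NL$.
Finally, $\af_N\neq R$ because $\xi_f\neq0$.
\end{proof}

\part{Proofs of the Main Theorem and Its Corollaries}
\label{part:proofs}

\section{Proof of Theorem \ref{thm:main}}

In both assertions, sufficiency is Lemma \ref{lem:sufficient}.
We prove necessity.

\smallskip
\noindent{\bf Proof of (1):}

If $\chi(V,q)=2$, then every relation has even length.
So there is a homomorphism $L\to\Z/2$ which equals $1$ on $S$.
By \eqref{eq:module}, it kills $cL$ for every $c\in C$.
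Thus $C$ lies in a maximal ideal of $R$, and Chevalley's theorem gives a valuation $v$ with $C\subset\mf_v$.
Since $2\in C$, this valuation has residue characteristic $2$ and is flat.

\smallskip
\noindent{\bf Proof of (2):}

Assume that $\chi(V,q)\leq3$.
Suppose, for a contradiction, that $K$ has neither a flat valuation nor an integral valuation with residue field $\F_3$ or $\F_9$.
By Proposition \ref{prop:winding}, Theorem \ref{thm:periodic} and Proposition \ref{prop:average}, there is a winding function $f$ with $\xi_f(\af_{60}L)=0$.

The only integers $k\geq1$ for which $3^k+1$ divides $60$ are $1$ and $2$.
By Proposition \ref{prop:ideal}, no maximal ideal of $R/\af_{60}$ contains $3$.
Let $n\Z$ be the kernel of $\Z\to R/\af_{60}$.
As this ring is integral over $\Z/n\Z$, the lying-over theorem shows that $3\nmid n$.

Since $n\xi_f=0$, the character $\xi_f$ never takes the values $1/3$ and $2/3$.
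In other words, $|f(z)|<1$ for all $z\in S$.
Now \eqref{eq:hexagon} forces $P_u(f\circ\iota)=0$ for all planes and all $u$.
In particular $f$ is $2$-stable, and Proposition \ref{prop:average} gives $\af_2\neq R$.
No field $k$ has $\#k+1$ dividing $2$, so Proposition \ref{prop:ideal} produces a flat valuation.
This is the desired contradiction. \qed

\section{Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Let $v$ be an integral valuation with $\Char k(v)\neq2$.
The anisotropic space $V_v$ contains two orthogonal unit vectors.
Hence $v$ is not flat, and $-1$ is not a square in $k(v)$, so that $k(v)\neq\F_9$.
Conversely, any valuation with residue field $\F_3$ is integral.
Indeed, a solution of $x^2+y^2=1$ outside $\Oc_v^2$ would rescale and reduce to a non-trivial zero of $x^2+y^2$ over $\F_3$.
The first assertion now follows from Theorem \ref{thm:main}.

Let $K=\Q(\sqrt D)$, and identify $K^2$ with $K(i)$.
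If a prime of $K$ does not split in $K(i)$, then all elements of norm $1$ are units there, so the prime is integral.
Together with Lemma \ref{lem:circle}, this shows that a prime is flat exactly when it ramifies in $K(i)$.
Some prime above $2$ does so exactly when $D\not\equiv3\pmod4$.
Finally, $K$ has a prime with residue field $\F_3$ exactly when $D\not\equiv2\pmod3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:space}]
Put $q:=r^{-1}\sum_ix_i^2$.
We may assume that there is some $z=(z_1,\ldots,z_d)\in S$, since otherwise the graph has no edges.
Let $v$ be integral with $\Char k(v)\neq2$, and let $e_1,\ldots,e_d$ be the standard basis.

By \eqref{eq:schwarz} with $y=e_i$, each $z_i^2/r$ lies in $\Oc_v$.
These elements have sum $1$, so we may assume that $z_1^2/r$ is a unit.
As $S$ is stable under permutations and sign changes of the coordinates, $L$ contains $2z_1e_1,\ldots,2z_1e_d$.
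These vectors are orthogonal, and $q$ takes unit values on them.
Hence $\dim V_v\geq3$.
By Lemma \ref{lem:residue}, $v$ is not flat and $k(v)$ is infinite.

Thus, if $\chi(V,q)\leq3$, the valuation provided by Theorem \ref{thm:main}(2) is flat of residue characteristic $2$.
It follows that $\chi(V,q)=2$.
\end{proof}

\part{The Periodicity Theorem}
\label{part:periodic}

\section{Proof of Theorem \ref{thm:periodic}}
\label{sec:periodic}

Fix a winding function $f$ on a circle $T$.
A {\bf row} is a sequence $(f(xw^n))_{n\in\Z}$ with $x,w\in T$.
It is {\bf tight} if all its terms are $\pm1$.
We will show that a non-zero value of $P_uf$ produces a tight row, that tightness spreads to further rows, and that the resulting constraints force periodicity.

\subsection{Tight rows}

\begin{claim}
\label{claim:tight}
Let $x,w\in T$, and put $a_n:=f(xw^n)$ and $b_n:=f(xm(w)w^n)$.
Then either
\begin{equation}
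\label{eq:exact}
b_n+2b_{n+1}=2a_n+a_{n+1}\quad\text{for all } n,
\end{equation}
or $a_n=-b_n\in\{\pm1\}$ for all $n$.
\end{claim}
\begin{proof}
By \eqref{eq:hexagon}, the two sides of \eqref{eq:exact} are congruent modulo $6$.
If they differ at $n=k$, then they are $3$ and $-3$ in some order, so $a_k=-b_k=\pm1$.

Whenever $a_k=-b_k=\pm1$, the congruences at $n=k$ and $n=k-1$ give
\[ 2b_{k+1}-a_{k+1}\equiv3, \qquad b_{k-1}-2a_{k-1}\equiv3 \pmod 6. \]
All terms of both rows lie in $[-1,1]$.
Hence $a_j=-b_j\in\{\pm1\}$ for $j=k\pm1$, and the claim follows by induction.
\end{proof}

\begin{claim}
\label{claim:spread}
In the notation of Claim \ref{claim:tight}, if $(a_n)$ is tight, then so is $(b_n)$.
\end{claim}
\begin{proof}
Suppose that $(b_n)$ is not tight.
Then \eqref{eq:exact} holds.

\smallskip
\noindent{\bf Case:} $a_{n+1}=-a_n$ for all $n$.

The bounded sequence $d_n:=a_n+b_n$ satisfies $d_n=-2d_{n+1}$ for all $n\in\Z$.
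It must vanish, so $(b_n)$ is tight, which is a contradiction.

\smallskip
\noindent{\bf Case:} $a_k=a_{k+1}$ for some $k$.

Replacing $x$ by $-x$ if necessary, we assume that $a_k=a_{k+1}=1$.
Then $b_k=b_{k+1}=1$.
The preceding equation reads $b_{k-1}=2a_{k-1}-1$, which forces $a_{k-1}=b_{k-1}=1$.
Continuing, we get $b_n=1$ for all $n\leq k$.
Since $(b_n)$ is not tight, we may reindex so that $b_n=1$ for $n\leq0$ and $b_1<1$.

Put $c_n:=f(xm(w)m(-w)w^n)$.
Apply Claim \ref{claim:tight} to $xm(w)$ and $-w$.
As $f$ is odd and $(b_n)$ is not tight, we obtain
\[ c_n-2c_{n+1}=2b_n-b_{n+1}\quad\text{for all } n. \]
For $n<0$ this says that $c_n+1=2(c_{n+1}+1)$, so $c_0=-1$ by boundedness.
For $n=0$ it now gives $c_1=(b_1-3)/2<-1$, which is impossible.
\end{proof}

For $w\in T$, put $\delta:=w-w^{-1}$ and
\[ t(w):=\frac{1+2\delta}{1-2\delta}. \]
Since $\bar\delta=-\delta$ and $\Char K\neq2$, this is a well-defined element of $T$.

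\begin{claim}
\label{claim:group}
Suppose that the row $(f(u^n))_n$ is tight.
Then there is a subgroup $H\leq T$ containing $u$, such that $f(H)\subset\{\pm1\}$ and $t(H)\subset H$.
\end{claim}
\begin{proof}
If $\Char K=3$, the relation $x+x+x=0$ shows that $f(x)=\pm1$ for all $x\in T$.
We then take $H=T$.

Assume that $\Char K\neq3$.
By Zorn's lemma, choose $H$ maximal among the subgroups which contain $-1,u$ and on which $|f|=1$.
Let $w\in H$.
Claim \ref{claim:spread} shows inductively that $|f|=1$ on $Hm(w)^k$ for all $k\geq0$.
The same holds for $k\leq0$, because $m(w^{-1})=m(w)^{-1}$.
By maximality, $m(w)\in H$.
Finally, a direct calculation gives
\[ \frac{m(-w)}{m(w)}=\frac{2\delta-3}{2\delta+3}, \qquad m\left(\frac{2\delta-3}{2\delta+3}\right)=\frac{6\delta+3}{6\delta-3}=-t(w). \]
Therefore $t(w)\in H$.
\end{proof}

\subsection{Words of tight rows}

Fix $H$ as in Claim \ref{claim:group}, and let $\Ac$ be the set of rows $(f(xw^n))_n$ with $x,w\in H$.
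If $(a_n)\in\Ac$, then every subsequence $(a_{kn+j})_n$ also belongs to $\Ac$.

The {\bf word} of $(a_n)$ is the sequence $(\omega_n)$, where $\omega_n=0$ if $a_n=a_{n+1}$ and $\omega_n=1$ otherwise.
Consider the two sets of blocks
\[ \Bc:=\{01,\ 100,\ 110\}, \qquad \Bc':=\{10,\ 001,\ 011\}. \]
All concatenations of blocks below are infinite in both directions.

\begin{claim}
\label{claim:blocks}
A non-constant word of a row in $\Ac$ is a concatenation of blocks from $\Bc$, and also a concatenation of blocks from $\Bc'$.
In particular, it contains none of $0000$, $1111$ and $0001000$.
\end{claim}
\begin{proof}
Let $x,w\in H$, and put $a_n:=f(xw^n)$ and $b_n:=f(xt(w)w^n)$.
The identity
\[ t(w)(1-2w+2w^{-1})=1+2w-2w^{-1} \]
gives
\[ b_n-2b_{n+1}+2b_{n-1}\equiv a_n+2a_{n+1}-2a_{n-1}\pmod3. \]
Put $s_n:=(a_n+b_n)/2\in\{0,\pm1\}$, and call $n$ \emph{marked} if $a_n=b_n$.
Thus $s_n=a_n$ at marked indices and $s_n=0$ elsewhere.
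The congruence becomes
\[ s_{n+1}-s_{n-1}\equiv
\begin{cases} 0, & n \text{ marked},\\ a_n, & n\text{ unmarked},\end{cases}
\pmod 3. \]

If two adjacent indices are marked, then all indices are marked, and $(a_n)=(b_n)$ has period dividing $2$.
Both words are then constant.
Assume that this does not happen.
Three consecutive indices cannot all be unmarked, so successive marks are at distance $2$ or $3$.
\begin{itemize}
\item Suppose that they are $n$ and $n+2$. Then $a_{n+1}\equiv a_{n+2}-a_n$, so $a_n=a_{n+1}=-a_{n+2}$. Between the marks, the word of $(a_n)$ reads $01$ and that of $(b_n)$ reads $10$.
\item Suppose that they are $n$ and $n+3$. Then $a_{n+1}=-a_n$ and $a_{n+2}=a_{n+3}$. The word of $(a_n)$ reads $100$ or $110$, and that of $(b_n)$ reads $001$ or $011$.
\end{itemize}
So the first word is a concatenation from $\Bc$, and the second from $\Bc'$.
Every row in $\Ac$ occurs in both roles, as we see by replacing $x$ with $xt(w)^{-1}$.

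In a concatenation from $\Bc$, runs have length at most $3$.
Moreover, $000$ occurs only inside $100\cdot01$, and no block begins with $00$.
This proves the last assertion.
\end{proof}

\begin{claim}
\label{claim:long-blocks}
Let $(a_n)\in\Ac$.
Either $(a_n)$ has period dividing $12$, or its word is a concatenation of the blocks
\[ U_k:=10(011)^k001 \quad\text{and}\quad U_k':=011(001)^k10 \qquad (k\geq0). \]
\end{claim}
\begin{proof}
We may assume that the word is not constant.
Fix one decomposition into $\Bc$-blocks and one into $\Bc'$-blocks.
A \emph{common cut} is a boundary between blocks in both decompositions.
At any other $\Bc'$-boundary, a non-empty proper prefix of a $\Bc$-block has been read.
There are three types of such boundaries.
\begin{enumerate}
\item The prefix is $0$. The next $\Bc'$-block must be $10$, and it ends at a boundary of type (1).
\item The prefix is $10$ or $11$. The next $\Bc'$-block is either $011$, ending at a boundary of type (2), or $001$, ending at a common cut.
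\item The prefix is $1$. The next $\Bc'$-block is either $001$, ending at a boundary of type (3), or $10$, ending at a common cut.
\end{enumerate}
After a common cut, the next $\Bc'$-block is either $10$, leading to type (2), or $011$, leading to type (3).
Hence the word between successive common cuts is some $U_k$ or $U'_k$.
This proves the claim if the common cuts are unbounded in both directions.

Otherwise, some half-line contains no common cut.
There the word repeats a single $\Bc'$-block, so $(a_n)$ has period dividing $12$ on a half-line.
The word of each row $(a_{12n+j})_n$ then contains $0000$.
By Claim \ref{claim:blocks}, each of these rows is constant.
\end{proof}

Suppose that the word $(\omega_n)$ of $(a_n)\in\Ac$ is a concatenation of blocks $U_k,U_k'$.
Put $e_n:=\omega_{n-1}+\omega_n \bmod 2$.
Then $e_n=0$ exactly when $a_{n-1}=a_{n+1}$.
Thus both $(e_{2n})_n$ and $(e_{2n+1})_n$ are words of rows in $\Ac$.
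The block $U_k'$ is obtained from $U_k$ by exchanging $0$ and $1$.
Either of them contributes to $(e_n)$ a block
\begin{equation}
\label{eq:e-block}
J\,10\,(101)^k\,01,
\end{equation}
where the first letter $J\in\{0,1\}$ depends on the preceding block.

\begin{claim}
\label{claim:k-zero}
Let $(a_n)\in\Ac$.
Either $(a_n)$ has period dividing $12$, or its word is a concatenation of $U_0=10001$ and $U_0'=01110$.
\end{claim}
\begin{proof}
By Claim \ref{claim:long-blocks}, it suffices to treat the case where $(e_n)$ is a concatenation of blocks \eqref{eq:e-block}, one of which has $k\geq1$.
Reindex so that this block begins at $e_0$.
Then $e_{-1}=e_1=e_3=e_5=1$.
By Claim \ref{claim:blocks}, $e_n=1$ for all odd $n$.

In particular $e_7=1$, which forces $k=1$.
The next block therefore begins at $e_8$.
It has $k\geq1$ since $e_{11}=1$, and so it has $k=1$ since $e_{15}=1$.
Consequently,
\[ e_2e_4e_6e_8e_{10}e_{12}e_{14}=000J000 \]
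for some $J$.
By Claim \ref{claim:blocks} again, $e_n=0$ for all even $n$.
Thus one of the rows $(a_{2n})$, $(a_{2n+1})$ is constant and the other alternates, and $(a_n)$ has period $4$.
\end{proof}

\begin{claim}
\label{claim:sixty}
Every row in $\Ac$ has period dividing $60$.
\end{claim}
\begin{proof}
By Claim \ref{claim:k-zero}, we may assume that $(e_n)$ is a concatenation of blocks $J1001$, where $J$ may vary from block to block.
Then each of $(e_{2n})$ and $(e_{2n+1})$ is a concatenation of blocks $J0110$, and every letter $J$ of $(e_n)$ occurs in one of these two words.

Neither word has period dividing $12$.
Indeed, each is non-zero and vanishes on a full residue class modulo $5$.
Applying Claim \ref{claim:k-zero} to the corresponding rows, we see that both words are concatenations of $10001$ and $01110$.
Such a concatenation does not contain $10101$, whereas $0110\,1\,0110$ does.
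Hence every $J$ is $0$.

It follows that $(e_n)$ repeats the block $01001$, which contains an even number of ones.
So $(\omega_n)$ has period $5$, and $(a_n)$ has period dividing $10$.
\end{proof}

\subsection{Conclusion of the proof}

Let $x,u\in T$.
We must show that $(P_uf)(xu^{60})=(P_uf)(x)$.
Since $[x]f$ is again a winding function, we may assume that $x=1$.
If $P_uf$ vanishes on all powers of $u$, there is nothing to prove.
Otherwise, Claim \ref{claim:tight} shows that the row $a_n:=f(u^n)$ is tight, and that
\[ (P_uf)(u^n)=-3(a_n+a_{n+1})\quad\text{for all } n. \]
By Claims \ref{claim:group} and \ref{claim:sixty}, this sequence has period dividing $60$.
Theorem \ref{thm:periodic} follows. \qed

\end{document}
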